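\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hi}{H_{\rm init}}
\newcommand{\Hf}{H_{\rm fin}}
\newcommand{\phii}{\varphi_{\rm init}}
\newcommand{\si}{s_{\rm init}}
\newcommand{\sfin}{s_{\rm fin}}
\newcommand{\tmax}{\tau_{\rm max}}
\newcommand{\egs}{\epsilon_{\rm gs}}
\newcommand{\eslow}{\epsilon_{\rm slow}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calN}{\mathcal{N}}
\begin{document}
\begin{center}
{\large\bf The second law for pure quantum states\\
holds up to the operation time $e^{S}$ and no longer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study a macroscopic quantum spin system which starts in a pure state, is left alone for a waiting time, and is then driven by an agent.
The agent knows the state and the waiting time exactly, and controls all short-range couplings.
For almost all waiting times, we determine the exponential rate of the largest probability with which a given final energy can be reached in a given operation time.
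Let $S$ be the thermodynamic entropy and $\eta>0$.
The minimum work principle holds simultaneously for all operations shorter than $e^{(1-\eta)S}$, while an operation of duration $e^{(1+\eta)S}$ can reach the ground state energy density.
The hypotheses hold for generic couplings and typical products of pure states of small blocks, at any positive temperature.
\end{abstract}

No cyclic operation can lower the energy of a Gibbs state \cite{passive}.
A pure state, on the other hand, is taken to the ground state by a suitable unitary operator.
A derivation of the second law for pure states must therefore limit the agent who performs the operation, and two kinds of limits have been used.

The first is a limit on knowledge.
Tasaki \cite{Tasaki} fixed an arbitrary operation, started it after a waiting time, and proved the minimum work principle for most waiting times.
Goldstein, Hara, and Tasaki \cite{GHT} dropped his non-resonance condition and showed, for cyclic operations, that a violation has exponentially small probability.
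In both works the good waiting times depend on the operation, so nothing is said about an agent who looks at the clock before deciding what to do.
The second is a limit on duration.
Hokkyo and Ueda \cite{HU} treated state-dependent local operations on locally thermal states, for durations small compared with the linear size of the system.
Chiba, Yoneta, Hamazaki, and Shimizu \cite{CYHS} treated a larger class of states and macroscopic operations of size-independent duration, and showed that for their class the duration cannot be increased.

Here we return to the setting of \cite{Tasaki}, give the agent complete knowledge, and find how long an operation must last to break the second law.
The answer is $e^{S+o(V)}$, where $S$ is the thermodynamic entropy and $V$ is the volume.
It follows from matching upper and lower bounds for the probability of every possible violation.
We also prove a bound on the initial state, of the type assumed in \cite{Tasaki,GHT}, for a class of product states.

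The closest work in method is that of Lee, Pilatowsky-Cameo, and Choi \cite{LPC}.
They proved that generic local Hamiltonians have no resonances of any order.
They then showed by counting that typical high-temperature product states evolve into states whose preparation needs at least $e^{cV}$ gates, for some $c>0$.
We use their genericity theorem and the same counting strategy.
To reach the sharp result we have to bound the weight in an exponentially large subspace, to count continuous controls with no loss in the exponent, and to construct optimal operations for interacting systems.
Work extraction by circuits of limited size has also been studied in \cite{Munson,Arora}.
In particular, \cite{Arora} shows that efficient processes extract negligible work from suitable Haar-random states.

\paragraph*{Setup and main results:}
We place a spin $1/2$, with $\sigma^z$-eigenstates $|0\rangle$ and $|1\rangle$, on each of the $V=L^d$ sites of $\{1,\ldots,L\}^d$.
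Fix a range $r\ge1$.
Let $B_1,\ldots,B_m$ be the nontrivial products of Pauli matrices whose supports have diameter at most $r$, so that $m=O(V)$.
A {\em local Hamiltonian}\/ is an operator $\sum_a u_aB_a$ with $u_a\in[-1,1]$.
All asymptotic notation refers to $V\to\infty$.

For each $V$ take local Hamiltonians $\Hi$ and $\Hf$.
Let $\Omega_V(E)$ and $\Omega'_V(E)$ be the numbers of their eigenvalues not exceeding $E$.
We assume that both ground state energy densities converge, and write $\egs$ for the limit belonging to $\Hf$.
We also assume that, above the respective limits, the entropies
\begin{equation}
\si(\epsilon)=\lim_{V\to\infty}\frac{\log\Omega_V(\epsilon V)}{V},
\qquad
\sfin(\epsilon)=\lim_{V\to\infty}\frac{\log\Omega'_V(\epsilon V)}{V}
\label{eq:s}
\end{equation}
exist, are continuous, and increase strictly until they reach $\log2$.
These are standard facts for translation invariant interactions \cite{limit}, and they survive any perturbation of norm $o(V)$.

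Let $E_j$ and $\varphi_j$ be the eigenvalues and orthonormal eigenstates of $\Hi$.
We say that $\Hi$ is {\em non-resonant of order $k$}\/ if the sums $E_{j_1}+\cdots+E_{j_k}$ with $j_1\le\cdots\le j_k$ are all different.
The smallest distance between two of them is denoted by $\gamma_k$.
Order $1$ is the assumption of \cite{GHT}, and order $2$ is that of \cite{Tasaki}.
Proposition~1 of \cite{LPC} states that, for any $r\ge1$, a local Hamiltonian is non-resonant of every order unless $(u_a)$ belongs to a set of Lebesgue measure zero.

Fix $\epsilon_0$ above the ground state energy density of $\Hi$, with $s_0=\si(\epsilon_0)<\log2$.
The initial state is a unit vector $\phii=\sum_j\xi_j\varphi_j$ such that
\begin{gather}
\|(\Hi-\epsilon_0V)\phii\|=o(V),
\label{eq:A1}\\
p:=\max_j|\xi_j|^2\le e^{-s_0V+o(V)}.
\label{eq:A2}
\end{gather}
Both conditions are weaker than their counterparts in \cite{Tasaki}.
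After a waiting time $\tau$ the state is $\varphi(\tau)=e^{-i\Hi\tau}\phii$.

An {\em operation}\/ is the evolution generated by $H(t)=\sum_au_a(t)B_a$ with arbitrary measurable $u_a(t)\in[-1,1]$, after which the Hamiltonian is set to $\Hf$.
Let $\calU(T)$ be the set of unitary operators produced by operations of duration at most $T$.
Writing $P[\,\cdot\,]$ for spectral projections, we define
\begin{equation}
P_\tau(U,E)=\bigl\|P[\Hf\le E]\,U\varphi(\tau)\bigr\|^2,
\qquad
E_\tau(U)=\langle U\varphi(\tau),\Hf U\varphi(\tau)\rangle .
\end{equation}
Thermodynamics predicts that the least final energy density is that of a reversible process \cite{slow},
\begin{equation}
\eslow=\inf\{\epsilon>\egs\,|\,\sfin(\epsilon)\ge s_0\}.
\end{equation}
With $(x)_+=\max\{x,0\}$, our main result reads as follows.

\bigskip\noindent
{\bf Theorem 1:}
Fix $\kappa>0$.
There are integers $k=e^{\kappa V+o(V)}$, depending only on $\kappa,d,r,V$, with the following property.
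Assume the above conditions, let $\Hi$ be non-resonant of order $k$, and let $\tmax\ge2/\gamma_k$.
Then for large $V$ there is a set $I\subset[0,\tmax]$ of total length $|I|$ with
\begin{equation}
\frac{|I|}{\tmax}\ge1-\exp[-e^{\kappa V}]
\label{eq:I}
\end{equation}
such that, for each $\epsilon>\egs$ and uniformly in $\tau\in I$,
\begin{equation}
\sup_{U\in\calU(e^{\kappa V})}P_\tau(U,\epsilon V)
=\exp\Bigl[-V\bigl(s_0-\max\{\sfin(\epsilon),\kappa\}\bigr)_++o(V)\Bigr].
\label{eq:rate}
\end{equation}
Moreover, uniformly in $\tau\in I$,
\begin{equation}
\inf_{U\in\calU(e^{\kappa V})}\frac{E_\tau(U)}{V}\longrightarrow
\begin{cases}
\eslow&\text{if $\kappa<s_0$};\\
\egs&\text{if $\kappa>s_0$}.
\end{cases}
\label{eq:work}
\end{equation}

\bigskip
The optimization is carried out after $\phii$ and $\tau$ are given, so the operation may be designed for the exact state on which it acts.
The work done by the agent is $E_\tau(U)-\epsilon_0V+o(V)$.
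Thus the first line of (\ref{eq:work}) is the minimum work principle, together with the statement that the minimum is attained.
For $\Hf=\Hi$ we have $\eslow=\epsilon_0$, which is Planck's principle.
The second line shows that the restriction $\kappa<s_0$ cannot be relaxed \cite{complexity}.

Formula (\ref{eq:rate}) describes how the law breaks down.
Consider a forbidden energy density $\epsilon<\eslow$.
As long as $\kappa\le\sfin(\epsilon)$, the best probability is given by Einstein's fluctuation formula $e^{-V\{s_0-\sfin(\epsilon)\}}$, and a longer operation does not improve the rate.
For $\sfin(\epsilon)\le\kappa\le s_0$ it is the duration divided by $e^{s_0V}$.

The upper bound comes from an inequality which needs no lattice structure.
It applies to the abstract systems of \cite{Tasaki,GHT}, and also to an agent with a memory \cite{memory}.

\bigskip\noindent
{\bf Theorem 2:}
Let $\Hi$ and $\Hf$ be any Hamiltonians with discrete spectra bounded from below.
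Let $\phii$ be a normalized combination of finitely many eigenstates of $\Hi$.
Assume that their eigenvalues are non-resonant of order $k$, and define $\gamma_k$ and $p$ from these eigenstates.
Let $\calU$ be a set of operators of norm at most $1$, each within distance $\sqrt p$ of one of $\calN$ fixed members of $\calU$.
Then for any $\lambda\ge1$ and $\tmax\ge2/\gamma_k$ there is a set $I\subset[0,\tmax]$ with
\begin{equation}
\frac{|I|}{\tmax}\ge1-4\,\calN\,\bigl(2+\log_2p^{-1}\bigr)\,\lambda^{-k}
\label{eq:I2}
\end{equation}
such that, for all $\tau\in I$, all $U\in\calU$, and all $E$,
\begin{equation}
P_\tau(U,E)\le4\lambda\,p\,\{\Omega'_V(E)+k\}.
\label{eq:general}
\end{equation}

\bigskip
For $k=\calN=1$ this gives the theorem of \cite{GHT}, up to unimportant prefactors.

We next exhibit simple states which satisfy (\ref{eq:A1}) and (\ref{eq:A2}).
Cut the lattice into rectangular {\em blocks}\/ $\alpha$ with sides between $\ell$ and $2\ell$, where $\ell\le L$ tends to infinity with $V$, however slowly.
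Put $b=\ell^d$, and let $|\alpha|$ be the number of sites in $\alpha$.
For a local Hamiltonian $H$, let $H_\alpha$ be the sum of its terms supported in $\alpha$.
Then
\begin{equation}
H^{\rm blk}=\sum_\alpha H_\alpha
\quad\text{satisfies}\quad
\|H-H^{\rm blk}\|=O(V/\ell)=o(V).
\label{eq:blk}
\end{equation}
Take $H=\Hi$.
A {\em macrostate}\/ is a list of integers $e_\alpha$ such that each spectral subspace $\{e_\alpha-1<H_\alpha\le e_\alpha\}$ has dimension $D_\alpha\ge1$.
Its Boltzmann entropy is $S_{\rm B}=\sum_\alpha\log D_\alpha$.

\bigskip\noindent
{\bf Theorem 3:}
Fix a macrostate.
Draw unit vectors $\psi_\alpha$ independently and uniformly from these subspaces, and put $\phii=\bigotimes_\alpha\psi_\alpha$.
With probability at least $1-e^{-V}$,
\begin{equation}
p\le\exp\Bigl[-S_{\rm B}+\frac{2+\log b}{b}\,V\Bigr].
\label{eq:flat}
\end{equation}
If the macrostate maximizes $S_{\rm B}$ under the constraint $\sum_\alpha e_\alpha\le\epsilon_0V$, then (\ref{eq:A1}) holds, and (\ref{eq:flat}) implies (\ref{eq:A2}).

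\bigskip
This gives models in which nothing is left as an assumption.
Take any translation invariant interaction with $|u_a|<1$, and add to each coupling an independent random number, uniform in $[-w_V,w_V]$, where $0<w_V\to0$.
By \cite{LPC} and Theorem~3, all the conditions of Theorem~1 on $\Hi$ and $\phii$ hold almost surely, for any admissible $\epsilon_0$.

At $\tau=0$ these product states violate the second law as strongly as possible.
The agent rotates each $\psi_\alpha$ to a ground state of its block.
This takes time $e^{O(b)}$, which may grow arbitrarily slowly with $V$, and leaves the energy density $\egs+o(1)$.
Waiting alone raises the time needed for a violation to $e^{s_0V+o(V)}$.
For these states the double exponential in (\ref{eq:I}) is also optimal as $\kappa\uparrow s_0$ \cite{recurrence}.

The macrostate may be far from equilibrium, with a hot half and a cold half for example.
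Suppose that $S_{\rm B}/V\to\sigma>\kappa$.
By (\ref{eq:flat}) and the bound (\ref{eq:upper}) below, the probability of ending at or below an energy density $\epsilon$ with $\sfin(\epsilon)<\sigma$ is exponentially small for all $\tau\in I$ and $U\in\calU(e^{\kappa V})$.
This is the law of entropy increase.

Our non-resonance condition is stronger than that of \cite{Tasaki}.
The last theorem shows that, in the abstract setting, an order exponential in $V$ is indeed needed.

\bigskip\noindent
{\bf Theorem 4:}
For any $V$ and $k$ there is a diagonal (nonlocal) operator $W$ with $\|W\|\le1$ such that $H=\sum_x\sigma^z_x+W$ is non-resonant of order $k$, and yet, for every $\tau$, the operator $e^{iH\tau}$ is produced up to a phase by an operation of duration $O(k^2V^4)$.

\bigskip
The product states of Theorem~3 built from $\sum_x\sigma^z_x$ satisfy (\ref{eq:A1}) and (\ref{eq:A2}) for this $H$.
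The agent can undo any waiting time and then proceed as at $\tau=0$.
For $k=2$ and slowly growing $\ell$ this takes only polynomial time.

We should state what is not proved.
As in \cite{Tasaki,GHT}, we have no realistic estimate of the waiting time, and $2/\gamma_k$ is enormous.
A long wait is unavoidable for product states, since the agent can apply $-\Hi$ for the time $\tau$.
Single energy eigenstates violate (\ref{eq:A2}) and are not covered.
Finally, our optimal operations use site-dependent controls, and we do not claim that spatially uniform controls attain (\ref{eq:rate}).

\paragraph*{Proof of Theorem 2:}
Denote the average over $\tau\in[0,\tmax]$ by an overline.
Let $f(\tau)=\sum_\mu e^{-i\omega_\mu\tau}v_\mu$ be a finite sum with vector coefficients, whose frequencies are at least $2/\tmax$ apart.
Put $h(\tau)=(\sin x/x)^2$ with $x=\tau/\tmax-1/2$.
This function is nonnegative, exceeds $0.9$ on $[0,\tmax]$, and has integral $\pi\tmax$.
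Its Fourier transform vanishes for $|\omega|\ge2/\tmax$.
Therefore
\begin{equation}
\overline{\|f(\tau)\|^2}
\le\frac{1}{0.9\,\tmax}\int_{-\infty}^\infty d\tau\,h(\tau)\|f(\tau)\|^2
\le4\sum_\mu\|v_\mu\|^2 .
\label{eq:fejer}
\end{equation}

As in \cite{Mark}, we expand the $k$-th tensor power of the state,
\begin{equation}
\varphi(\tau)^{\otimes k}
=\sum_{\mu=(j_1\le\cdots\le j_k)}
e^{-i(E_{j_1}+\cdots+E_{j_k})\tau}\sqrt{n_\mu}\,\xi_{j_1}\cdots\xi_{j_k}\,\Phi_\mu .
\end{equation}
Here $n_\mu\le k!$ is the number of orderings of $\mu$, and the $\Phi_\mu$ are orthonormal symmetric tensors.
Let $Q$ be a projection of rank at most $R$.
The trace of $Q^{\otimes k}$ on the symmetric subspace is at most $\binom{R+k-1}{k}$.
Applying (\ref{eq:fejer}) to $Q^{\otimes k}\varphi(\tau)^{\otimes k}$, we get
\begin{align}
\overline{\|Q\varphi(\tau)\|^{2k}}
&\le4\,k!\,p^k\sum_\mu\langle\Phi_\mu,Q^{\otimes k}\Phi_\mu\rangle
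\nonumber\\
&\le4\,k!\,p^k\binom{R+k-1}{k}
\le4\,\{p(R+k)\}^k .
\label{eq:moment}
\end{align}

For $i=0,1,\ldots,\lceil\log_2p^{-1}\rceil$, let $\Pi_i$ project onto the lowest $2^i$ eigenstates of $\Hf$, or onto all of them if there are fewer.
Let $U_1,\ldots,U_\calN$ be the fixed members of $\calU$.
Define $I$ as the set of $\tau\in[0,\tmax]$ with
\begin{equation}
\|\Pi_iU_\nu\varphi(\tau)\|^2\le\lambda p(2^i+k)
\quad\text{for all $i$ and $\nu$}.
\label{eq:Idef}
\end{equation}
The left-hand side is at most $\|Q\varphi(\tau)\|^2$, where $Q$ projects onto the range of $U_\nu^\dagger\Pi_i$ and has rank at most $2^i$.
By (\ref{eq:moment}) and Markov's inequality, each condition in (\ref{eq:Idef}) fails on a fraction at most $4\lambda^{-k}$ of the interval.
This proves (\ref{eq:I2}).

The bound (\ref{eq:general}) is trivial unless $1\le\Omega'_V(E)\le p^{-1}$.
In that case choose $i$ with $\Omega'_V(E)\le2^i<2\Omega'_V(E)$, and $\nu$ with $\|U-U_\nu\|\le\sqrt p$.
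For $\tau\in I$ we find
\begin{equation}
P_\tau(U,E)\le2\|\Pi_iU_\nu\varphi(\tau)\|^2+2p
\le2\lambda p\{2\Omega'_V(E)+k\}+2p,
\end{equation}
which implies (\ref{eq:general}).

\paragraph*{Proof of Theorem 1, the bound for all operations:}
We first show that, for $T=e^{\kappa V}$ and large $V$, every member of $\calU(T)$ lies within $e^{-V}$ of one of $\calN$ fixed members, where
\begin{equation}
\log\calN\le\exp[\kappa V+O(\sqrt V\log V)].
\label{eq:cover}
\end{equation}
The estimates based on the Trotter formula \cite{cover} are at least quadratic in $T$, which would lose the sharp exponent.
We instead use a Dyson expansion of growing order.

By appending $H(t)=0$ we may assume that the duration is exactly $T$.
Put $\delta=e^{-\sqrt V}$ and $q=\lceil(\kappa+2)\sqrt V\rceil$, and divide $[0,T]$ into $M=\lceil mT/\delta\rceil$ equal steps.
The integral of $\|H(t)\|$ over a step is at most $\delta$.
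The propagator of a step is therefore
\begin{equation}
1+\sum_{n=1}^q(-i)^n\sum_{a_1,\ldots,a_n}c_{a_1\ldots a_n}B_{a_1}\cdots B_{a_n}
\end{equation}
plus a remainder of norm at most $\delta^{q+1}$.
Here $c_{a_1\ldots a_n}\in[-1,1]$ is the time-ordered integral of $u_{a_1}(t_1)\cdots u_{a_n}(t_n)$ over the step.
There are at most $K=qm^q=e^{O(\sqrt V\log V)}$ such coefficients.

Divide $[-1,1]$ into $\lceil2K\delta^{-q-1}\rceil$ equal cells.
Call two operations equivalent if, in every step, their corresponding coefficients fall in the same cell.
Their propagators then differ by at most $3\delta^{q+1}$ per step, and in total by at most
\begin{equation}
3M\delta^{q+1}\le6mT\delta^q\le6m\,e^{-2V}\le e^{-V}.
\end{equation}
The logarithm of the number of classes is at most $MK\log\lceil2K\delta^{-q-1}\rceil$.
Choosing one operation from each class proves (\ref{eq:cover}).

Since $p\ge2^{-V}$, we have $e^{-V}\le\sqrt p$.
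We apply Theorem~2 with $\lambda=e$ and
\begin{equation}
k=\bigl\lceil\log\calN+e^{\kappa V}+\log(4V+8)\bigr\rceil=e^{\kappa V+o(V)} .
\end{equation}
Then (\ref{eq:I2}) gives (\ref{eq:I}), and for $\tau\in I$ and $U\in\calU(e^{\kappa V})$ we have
\begin{equation}
P_\tau(U,\epsilon V)\le p\,\bigl(e^{\sfin(\epsilon)V}+e^{\kappa V}\bigr)e^{o(V)}.
\label{eq:upper}
\end{equation}
With (\ref{eq:A2}) and $P_\tau\le1$, this is the upper bound in (\ref{eq:rate}).
If $\kappa<s_0$ and $\egs<\epsilon<\eslow$, the right-hand side of (\ref{eq:upper}) tends to zero.
Since $\|\Hf\|=O(V)$, and since $E_\tau(U)/V\ge\egs-o(1)$ always holds, we get the lower bounds in (\ref{eq:work}).

\paragraph*{Proof of Theorem 1, the optimal operations:}
This part uses only (\ref{eq:s}) and (\ref{eq:A1}), and its estimates are uniform over all $\tau$.
We pack the state into about $s_0V/\log2$ spins, select a part of it, and unpack that part into low energy states of $\Hf$.
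The packing adapts quantum data compression and algorithmic cooling \cite{compress} to an arbitrary state of an interacting system.
No auxiliary spins are used.

We need three results from \cite{SBM}.
On $n$ spins, and without auxiliary spins, any unitary operator is a product of $O(4^n)$ one- and two-spin gates, any diagonal one is a product of $O(2^n)$ gates, and any state is taken to $|0\cdots0\rangle$ by $O(2^n)$ gates.
Up to a phase, a gate on neighboring spins is an operation of duration at most $\pi$.
By using swaps, a gate on any two spins takes time $O(V)$, and a permutation of the spins takes time $O(V^2)$.
Call an operation {\em short}\/ if its duration is $e^{O(V^{3/4})}$.

We use blocks with $\ell=\lceil\log L\rceil$.
For $H=\Hi$ or $\Hf$, number the eigenstates of $H_\alpha$ by $i_\alpha=1,\ldots,2^{|\alpha|}$ in order of increasing energy.
The product eigenstates of $H^{\rm blk}$ then have labels $\mathbf{i}=(i_\alpha)$, and their energy $\mathcal{E}(\mathbf{i})$ is nondecreasing in each $i_\alpha$.
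By (\ref{eq:blk}) and the min-max principle, the ordered eigenvalues of $H$ and $H^{\rm blk}$ differ by $o(V)$.
Note also that $\prod_\alpha(1+|\alpha|)=e^{o(V)}$.

Number the spins from $1$ to $V$, and let $\Gamma_N$ project onto the states in which the spins $N+1,\ldots,V$ are all $|0\rangle$.
Fix $0<\theta<\min\{\kappa,\log2-s_0\}$ and put
\begin{equation}
N_1=\Bigl\lceil\frac{(s_0+\theta)V}{\log2}\Bigr\rceil,\quad
N_2=\Bigl\lfloor\frac{(\sfin(\epsilon)-\theta)_+V}{\log2}\Bigr\rfloor,\quad
N_3=\Bigl\lfloor\frac{(\kappa-\theta)V}{\log2}\Bigr\rfloor .
\end{equation}

\medskip
{\em Packing.}
We construct a short operation $U_{\rm pack}$ with
\begin{equation}
\|\Gamma_{N_1}U_{\rm pack}\,\varphi(\tau)\|^2=1-o(1).
\label{eq:pack}
\end{equation}
Take $H=\Hi$, and draw $\mathbf{i}$ according to the squared amplitudes of $\varphi(\tau)$.
Choose $\eta>0$ with $\si(\epsilon_0+2\eta)<s_0+\theta/4$.
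The norm in (\ref{eq:A1}) is conserved, so $\|(H^{\rm blk}-\epsilon_0V)\varphi(\tau)\|=o(V)$.
By Chebyshev's inequality, $\mathcal{E}(\mathbf{i})\le(\epsilon_0+\eta)V$ with probability $1-o(1)$.
For such $\mathbf{i}$, all $\prod_\alpha i_\alpha$ labels which are componentwise at most $\mathbf{i}$ obey the same energy bound.
Hence, for large $V$,
\begin{equation}
\prod_\alpha i_\alpha\le\Omega_V\bigl((\epsilon_0+2\eta)V\bigr).
\label{eq:prod}
\end{equation}
Put $x_\alpha=\log(Z_\alpha i_\alpha)$, where $Z_\alpha=\sum_{i=1}^{2^{|\alpha|}}i^{-1}\le1+|\alpha|$.
Then $0\le x_\alpha\le2|\alpha|$ and $\sum_{i_\alpha}e^{-x_\alpha}=1$.
For large $V$, (\ref{eq:prod}) implies $\sum_\alpha x_\alpha\le(s_0+\theta/2)V$.

Now assign each block, independently and uniformly, to one of $g=\lceil V^{1/4}\rceil$ groups.
For a fixed $\mathbf{i}$ as above and a group $G$, the sum $X_G=\sum_{\alpha\in G}x_\alpha$ has mean at most $(s_0+\theta/2)V/g$ and variance $O(bV/g)$.
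The number $|G|$ of spins in $G$ has mean $V/g$ and variance $O(bV/g)$.
By Chebyshev's inequality and a sum over the groups, the conditions
\begin{equation}
|G|\le\frac{2V}{g},\qquad
X_G\le X:=\Bigl(s_0+\frac{3\theta}{4}\Bigr)\frac Vg
\qquad\text{for all $G$}
\label{eq:groups}
\end{equation}
fail with probability $O(bg^2/V)=o(1)$.
Averaging over $\mathbf{i}$, we see that there is one grouping for which (\ref{eq:groups}) holds with probability $1-o(1)$ with respect to $\mathbf{i}$.
We fix this grouping.

The numbers $e^{-X_G}$ sum to one over the labels $(i_\alpha)_{\alpha\in G}$, so at most $e^X$ of these labels satisfy $X_G\le X$.
A unitary operator on $G$ therefore maps the corresponding states to states in which all spins of $G$ beyond the first $\lceil X/\log2\rceil$ are $|0\rangle$.
We apply such an operator to every group.
At most $g\lceil X/\log2\rceil\le N_1$ spins remain in use, and we permute them to the first positions.
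Since $|G|\le2V^{3/4}$, the whole operation is short, and (\ref{eq:pack}) follows.

\medskip
{\em Unpacking.}
We construct a short operation $U_{\rm un}$ with
\begin{equation}
\bigl\|P[\Hf>\epsilon V]\,U_{\rm un}\,\Gamma_{N_2}\bigr\|=o(1).
\label{eq:unpack}
\end{equation}
Take $H=\Hf$, and choose a new $\eta>0$ with $\epsilon-2\eta>\egs$ and $\sfin(\epsilon-2\eta)>\sfin(\epsilon)-\theta/2$.
For large $V$, at least $\Omega'_V((\epsilon-2\eta)V)\ge1$ labels satisfy $\mathcal{E}(\mathbf{i})\le(\epsilon-\eta)V$.
Classify them by the integers $a_\alpha=\lfloor\log_2i_\alpha\rfloor$.
There are $e^{o(V)}$ classes, and a class has at most $2^{\sum_\alpha a_\alpha}$ members.
Hence one of these labels has $\sum_\alpha a_\alpha\ge N_2$.
By monotonicity, every $\mathbf{i}'$ with $i'_\alpha\le2^{a_\alpha}$ for all $\alpha$ satisfies $\mathcal{E}(\mathbf{i}')\le(\epsilon-\eta)V$.

The operation $U_{\rm un}$ first distributes the spins $1,\ldots,\sum_\alpha a_\alpha$ so that $a_\alpha$ of them lie in the block $\alpha$.
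In each block it then maps the $2^{a_\alpha}$ configurations of these spins, the other spins being $|0\rangle$, to the lowest $2^{a_\alpha}$ eigenstates of $H_\alpha$.
This is short, and it maps the range of $\Gamma_{N_2}$ into that of $\Pi'=P[H^{\rm blk}\le(\epsilon-\eta)V]$.

It remains to bound $\|\Pi\Pi'\|$, where $\Pi=P[H>\epsilon V]$.
We use the argument of Davis and Kahan \cite{DK}.
Choose a constant $c$ with $H^{\rm blk}+c\ge0$, and put $A=(\epsilon-\eta)V+c\ge0$.
Then
\begin{equation}
(A+\eta V)\|\Pi\Pi'\|\le\|\Pi(H+c)\Pi'\|\le A\|\Pi\Pi'\|+\|H-H^{\rm blk}\| .
\end{equation}
Thus $\|\Pi\Pi'\|\le\|H-H^{\rm blk}\|/(\eta V)=o(1)$, which proves (\ref{eq:unpack}).

\medskip
{\em Selection.}
Let $N=\min\{N_1,\max\{N_2,N_3\}\}$.
Decompose $\Gamma_{N_1}U_{\rm pack}\varphi(\tau)$ according to the configuration of the spins $N+1,\ldots,N_1$.
Flip some of these spins so that the configuration of largest weight becomes $0\cdots0$.
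By (\ref{eq:pack}), the resulting state $\chi$ of the whole system satisfies $\|\Gamma_N\chi\|^2\ge(1-o(1))2^{N-N_1}$.

If $N\le N_2$, put $\chi'=\chi$.
Otherwise $N\le N_3$, and we obtain $\chi'$ by applying a unitary operator on the first $N$ spins which takes $\Gamma_N\chi$ to a multiple of $|0\cdots0\rangle$.
This takes time $O(V2^N)=O(Ve^{(\kappa-\theta)V})$.
In both cases
\begin{equation}
\|\Gamma_{N_2}\chi'\|^2\ge(1-o(1))\,2^{N-N_1}.
\label{eq:select}
\end{equation}

This weight may be exponentially small, so we must exclude destructive interference from the rest of $\chi'$.
Write $\chi'=\sum_y\chi'_y$, where $y$ runs over the configurations of the spins $N_2+1,\ldots,V$.
Let $Z$ be the product of $\sigma^z$ over a uniformly random subset of these spins.
Averaging over $Z$ removes the cross terms between different $y$.
Hence some choice of $Z$ gives
\begin{align}
\|(1-\Pi)U_{\rm un}Z\chi'\|^2
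&\ge\sum_y\|(1-\Pi)U_{\rm un}\chi'_y\|^2
\nonumber\\
&\ge\|(1-\Pi)U_{\rm un}\Gamma_{N_2}\chi'\|^2
\ge(1-o(1))\,2^{N-N_1},
\label{eq:lower}
\end{align}
where we used (\ref{eq:unpack}) and (\ref{eq:select}).

The left-hand side of (\ref{eq:lower}) is $P_\tau(U,\epsilon V)$ for an operation whose total duration is less than $e^{\kappa V}$ when $V$ is large.
Furthermore
\begin{equation}
(N_1-N)\log2\le V\bigl(s_0+2\theta-\max\{\sfin(\epsilon),\kappa\}\bigr)_++O(1).
\end{equation}
Since $\theta$ is arbitrarily small, the lower bound in (\ref{eq:rate}) follows.

If $\max\{\sfin(\epsilon),\kappa\}>s_0$, then $N=N_1$ for small $\theta$ and large $V$.
In this case $P_\tau(U,\epsilon V)=1-o(1)$, and so $E_\tau(U)/V\le\epsilon+o(1)$.
This applies to every $\epsilon>\eslow$, because $\sfin$ increases strictly below $\log2$.
If $\kappa>s_0$, it applies to every $\epsilon>\egs$.
This gives the upper bounds in (\ref{eq:work}), and completes the proof.

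\paragraph*{Proof of Theorem 3:}
The estimate is a higher-moment version of the second-moment calculation of the effective dimension of random states \cite{deff}.
The expectation of $(|\psi_\alpha\rangle\langle\psi_\alpha|)^{\otimes b}$ is the projection onto the symmetric tensors over the chosen subspace, divided by $\binom{D_\alpha+b-1}{b}$.
Its norm is at most $(b/D_\alpha)^b$.
The blocks are independent and there are at most $V/b$ of them.
Hence, for every $j$,
\begin{equation}
\mathbb{E}\,|\langle\varphi_j,\phii\rangle|^{2b}
\le\prod_\alpha\Bigl(\frac{b}{D_\alpha}\Bigr)^b\le b^Ve^{-bS_{\rm B}}.
\end{equation}
By Markov's inequality, $|\xi_j|^2$ exceeds the right-hand side of (\ref{eq:flat}) with probability at most $e^{-2V}$.
Summing over the $2^V$ values of $j$ proves the first claim.

Since $\|H_\alpha\|=O(|\alpha|)$, there are $e^{o(V)}$ macrostates.
Every product eigenstate of $H^{\rm blk}$ with energy at most $\epsilon_0V-V/b$ belongs to a macrostate obeying the constraint.
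The maximizer therefore satisfies
\begin{equation}
e^{-o(V)}\,\Omega_V\bigl(\epsilon_0V-o(V)\bigr)\le e^{S_{\rm B}}\le
\Omega_V\Bigl(\sum_\alpha e_\alpha+o(V)\Bigr).
\end{equation}
The continuity of $\si$ gives $S_{\rm B}=s_0V+o(V)$, so (\ref{eq:flat}) implies (\ref{eq:A2}).
Its strict monotonicity gives $\sum_\alpha e_\alpha=\epsilon_0V+o(V)$.
Finally $\|(\Hi-\sum_\alpha e_\alpha)\phii\|\le V/b+O(V/\ell)$, which proves (\ref{eq:A1}).

\paragraph*{Proof of Theorem 4:}
We use polynomial evaluation, as in Reed--Solomon codes.
Let $F$ be the field with $2^w$ elements, where $2kV<2^w\le4kV$.
To a configuration $y\in\{0,1\}^V$ associate the polynomial $f_y(z)=\sum_{x=1}^Vy_xz^{x-1}$ over $F$.
Choose numbers $c(z,z')\in(0,2^{-w})$ for $z,z'\in F$ which, together with $1$, are linearly independent over the rationals.
Let $W$ have the diagonal entries
\begin{equation}
W(y)=\sum_{z\in F}c\bigl(z,f_y(z)\bigr).
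\end{equation}
Clearly $\|W\|\le1$.

A resonance of order $k$ would be a nontrivial integer relation $\sum_yn_yH(y)=0$ among the diagonal entries of $H$, involving at most $2k$ configurations.
Fix $y$ with $n_y\ne0$.
Two different polynomials $f_y$ and $f_{y'}$ agree at fewer than $V$ points.
So there is $z\in F$ at which $f_y$ differs from all the other polynomials involved.
The coefficient of $c(z,f_y(z))$ in the relation is then $n_y\ne0$, which contradicts the linear independence.

The operator $e^{iH\tau}$ is a product of one-spin rotations and of the $2^w$ diagonal operators $\exp[i\tau c(z,f_y(z))]$, $z\in F$.
For fixed $z$, the map $y\mapsto f_y(z)$ is linear over the field with two elements and has rank at most $w$.
After an invertible linear change of $y$, it depends on at most $w$ spins.
By Gaussian elimination, this change and its inverse cost $O(V^2)$ controlled-NOT gates.
Each diagonal factor thus costs $O(V^2+2^w)$ gates, whatever the value of $\tau$.
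The total is $O(k^2V^3)$ gates, which take time $O(k^2V^4)$.

\begin{thebibliography}{99}
\bibitem{slow}
This agrees with the slow operation of \cite{Tasaki}, whose final energy is $\sum_j|\xi_j|^2E'_j$, with $E_j$ and the eigenvalues $E'_j$ of $\Hf$ in increasing order.
By (\ref{eq:A1}) and (\ref{eq:A2}), the weights concentrate on $j=e^{s_0V+o(V)}$, and there $E'_j/V\to\eslow$.
\bibitem{complexity}
The proof also shows that, for most $\tau$, the least time needed to prepare $\varphi(\tau)$ from $|0\cdots0\rangle$ with fidelity $1/2$ is $e^{s_0V+o(V)}$.
For our states this identifies the exponent of the late-time complexity studied in \cite{LPC}.
The set $\calU(T)$ is closed under inversion.
For the lower bound, use (\ref{eq:general}) and (\ref{eq:cover}) with an $\Hf$ whose unique ground state is $|0\cdots0\rangle$.
For the upper bound, use (\ref{eq:pack}) and prepare a state of $N_1$ spins.
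\bibitem{memory}
The operators in Theorem~2 may map into a larger Hilbert space.
Let the agent have $N_{\rm aux}=O(V)$ additional spins in a fixed pure state, coupled through $O(V)$ additional bounded controls, and usable for measurement and feedback.
The estimate (\ref{eq:cover}) is unchanged, and (\ref{eq:upper}) holds with $e^{\sfin(\epsilon)V}$ multiplied by $2^{N_{\rm aux}}$.
This factor is absent if we count only the events in which the additional spins are found back in their initial state.
\bibitem{recurrence}
Up to a vector of norm $o(1)$, $\phii$ is a combination of $D=e^{s_0V+o(V)}$ eigenstates.
Divide the torus of their phases into $V^D$ cubes of side $2\pi/V$.
Some cube is occupied for a fraction at least $V^{-D}$ of $[0,\tmax]$.
Subtracting the time of first entrance, we see that $\|\varphi(\tau)-\phii\|=o(1)$ for a fraction at least $V^{-D}=\exp[-e^{s_0V+o(V)}]$ of the waiting times.
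At these times the agent can act as at $\tau=0$.
\end{thebibliography}

\end{document}
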